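# One contour integral for the small-ball asymptotics of Gaussian matrix products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian recently found the exact leading terms of the small-ball probabilities and of the Laplace transform of a product of complex Gaussian matrices of arbitrary sizes. We give a short proof. Each quantity is a single $n$-fold Mellin–Barnes integral with a squared Vandermonde factor. The exponent, the power of the logarithm and the constant are read off by counting degrees in its residues, and the same count gives a complete asymptotic expansion. With one more lemma the method handles real matrices. There it proves Tian's conjectured formula for the Frobenius constant and determines the operator-norm constant.

## 1. Statement and background

Let $A_j$, $1\le j\le N$, be independent $d_j\times d_{j-1}$ matrices with independent standard Gaussian entries. Complex entries have density $\pi^{-1}e^{-|z|^2}$, and real entries are $N(0,1)$. Put $P=A_N\cdots A_1$ and $n=\min_j d_j$. We study, as $t\to\infty$,

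$$
Q_{\rm op}(t)=\mathbb P(\|P\|_{\rm op}^2\le 1/t),\qquad
Q_F(t)=\mathbb P(\|P\|_F^2\le 1/t),\qquad
Q_{\rm Lap}(t)=\mathbb E\,e^{-t\|P\|_F^2}.
$$

Delete one entry equal to $n$ from $(d_0,\dots,d_N)$, subtract $n$ from the others, and call the results $\nu_1\le\dots\le\nu_N$. Put $\mu_L=\#\{j:\nu_j\le L\}$. List each integer $L\ge0$ exactly $\mu_L$ times, and let $\lambda_1\le\dots\le\lambda_n$ be the $n$ smallest terms of the list. Let $n_L=\#\{a:\lambda_a=L\}$, and put

$$
\ell=\lambda_n,\quad \mu=\mu_\ell,\quad h=n_\ell,\quad q=h(\mu-h),\qquad
E(z)=\frac{n(n+1)}2+\sum_{a=1}^n z_a,\quad C=E(\lambda).
$$

Thus $n_L=\mu_L$ for $L<\ell$ and $n_L=0$ for $L>\ell$. Define

$$
B=\prod_{s=0}^{h-1}\frac{s!}{(\mu-1-s)!},\qquad
V=\prod_{M<L}(L-M)^{n_Ln_M},\qquad
R_L=\prod_{j:\,\nu_j>L}\Gamma(\nu_j-L),
$$

$$
G=\prod_{a=1}^n\prod_{j=1}^N\Gamma(\nu_j+a),\qquad
Z_n=\prod_{i=0}^{n-1}i!,\qquad
K=\frac{BV}{G}\prod_LR_L^{n_L},
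$$

$$
g_{\rm op}(z)=\prod_{a}\frac{\Gamma(z_a+1)}{\Gamma(z_a+n+1)},\qquad
g_{\rm Lap}(z)=\frac1{Z_n}\prod_a\Gamma(z_a+1),\qquad
g_F(z)=\frac{g_{\rm Lap}(z)}{\Gamma(E(z)+1)}.
$$

**Theorem 1.** *Let the entries be complex and let $\bullet\in\{{\rm op},F,{\rm Lap}\}$. Then*

$$
Q_\bullet(t)=K\,g_\bullet(\lambda)\;t^{-C}(\log t)^q\,\bigl(1+O(1/\log t)\bigr).
$$

*More precisely, $Q_\bullet$ has an asymptotic expansion $\sum_{e\ge C}t^{-e}\mathcal P_e(\log t)$ over integers $e$. The $\mathcal P_e$ are polynomials, and $\mathcal P_C$ has degree $q$ and leading coefficient $Kg_\bullet(\lambda)>0$.*

The three constants are the constants $\kappa_{\rm op}$, $\kappa_F$ and $\mathcal A$ of [1]. Dividing them gives $\kappa_{\rm op}/\kappa_F=C!\,Z_n/\prod_L\Gamma(L+n+1)^{n_L}$.

### Known results

The exponent $C$ is due to Yang and Belfiore [2]. The real exponent $C/2$ and its multiplicity are due to Aoyagi [3]. Pepin Lehalleur and Rimányi [4] related the real exponent to the codimension of $\{P=0\}$.

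The leading terms in Theorem 1 are the main theorem of Tian [1, Theorem A], where the relative error for $Q_F$ is $o(1)$. As far as I know, the proof in [1] is the only one. It starts from the Meijer-$G$ joint density of the singular values [5] and its invariance under permutations of the sizes [6]. It passes to a determinant by Andréief's identity, changes to a Newton basis adapted to the filling, and expands every entry by a Mellin–Barnes integral. It then reassembles the determinant by a block Cauchy–Binet expansion, evaluates two confluent determinants, and applies Karamata's Tauberian theorem.

For real entries, [1, Theorems C and D] give the order of $Q_{\rm op}$, the existence of a leading constant for $Q_F$ and $Q_{\rm Lap}$, and its value when $q\le1$ or $n=1$. The proofs use principalization of ideals. The general value is conjectured there, and the operator-norm constant is left open.

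### What is new

1. Section 2 is a complete and shorter proof of Theorem 1. Apart from textbook facts it uses one classical identity, the Gelfand–Naimark integral. It needs no joint density, permutation invariance, change of basis, Cauchy–Binet expansion, confluent determinant or Tauberian theorem. It treats the three quantities at once, improves the error for $Q_F$, and gives the full expansion.
2. Section 3, which Theorem 1 does not need, extends the method to real entries. It gives all three real constants for all sizes and proves the conjecture of [1], without resolution of singularities.

The Schubert-calculus description [1, Theorem B] of the auxiliary matrix in Tian's proof is neither used nor reproved. The use of spherical functions for matrix products follows Kieburg and Kösters [7].

**Notation.** For a list of variables $u$, put

$$
\Delta(u)=\prod_{a<b}(u_b-u_a),\qquad D(u)=\prod_{a\ne b}(u_a-u_b)=\Delta(u)\Delta(-u).
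$$

The sign $\int_{(c)}$ means that each variable runs upward along the line with real part $c$, and $[dz]=\prod_a dz_a/(2\pi i)$. For a matrix $Y$ of rank $n$, let $x(Y)\in(0,\infty)^n$ be its nonzero squared singular values.

## 2. Proof of Theorem 1

### Step 1. An expectation that factorizes

Write a positive definite $n\times n$ matrix as $X=T^*T$, with $T$ upper triangular with positive diagonal. Put $c_a(X)=T_{aa}^2$, the ratio of the leading principal minors of orders $a$ and $a-1$. If $X$ has eigenvalues $x$, define

$$
p_z(X)=\prod_{a=1}^n c_a(X)^{-(z_a+n+1-a)},\qquad
\phi_z(x)=\int_{U(n)}p_z(U^*XU)\,dU,
$$

where $dU$ is the Haar probability measure. Clearly $\phi_z(tx)=t^{-E(z)}\phi_z(x)$ and $|\phi_z|\le\phi_{\operatorname{Re}z}$. The Gelfand–Naimark integral ([8]; see [9, §3] for this normalization) states that

$$
\Delta(x)\,\Delta(-z)\,\phi_z(x)=Z_n\det\bigl[x_a^{-1-z_b}\bigr]_{a,b=1}^n\qquad(z\in\mathbb C^n).\tag{1}
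$$

**Lemma 1.** *Let $w(s)=\prod_{j}\Gamma(\nu_j-s)$. If all $\operatorname{Re}z_a<0$, then $\mathbb E\,\phi_z(x(P))=G^{-1}\prod_a w(z_a)$.*

*Proof.* Let $Y$ be a fixed matrix of rank $n$, and let $A$ be a standard Gaussian matrix with $n+\nu$ rows, $\nu\ge0$. We claim that

$$
\mathbb E\,\phi_z(x(AY))=\phi_z(x(Y))\prod_{a=1}^n\frac{\Gamma(\nu-z_a)}{\Gamma(\nu+a)}.\tag{2}
$$

By restricting $Y$ to $(\ker Y)^\perp$ we may assume that it has $n$ columns. Take QR decompositions $Y=OT$ and $AO=O'T'$. The matrix $AO$ is standard Gaussian. By Gram–Schmidt, the $T_{aa}'^{\,2}$ are therefore independent Gamma variables with shapes $n+\nu-a+1$ (Bartlett's decomposition).

Since $AY=O'(T'T)$, we have $c_a((AY)^*AY)=T_{aa}'^{\,2}\,c_a(Y^*Y)$. Hence $\mathbb E\,p_z((AY)^*AY)$ equals $p_z(Y^*Y)$ times the product in (2). Replacing $Y$ by $YU$ and averaging over $U$ proves (2).

By taking adjoints, (2) also holds for right multiplication by a Gaussian matrix with $n+\nu$ columns. Choose $k$ with $d_k=n$. Start from the $n\times n$ identity matrix, multiply by $A_{k+1},\dots,A_N$ on the left and by $A_k,\dots,A_1$ on the right, and apply (2) each time. ∎

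### Step 2. The integral

For a symmetric function $f$ on $(0,\infty)^n$, put

$$
\tilde f(z)=\int\Delta(x)f(x)\prod_a x_a^{z_a}\,dx .
$$

This is antisymmetric in $z$. If $f$ is smooth with compact support, then $\tilde f$ decreases rapidly on vertical lines, and Mellin inversion gives

$$
\Delta(x)f(x)=\int_{(-1/2)}\tilde f(z)\prod_ax_a^{-1-z_a}\,[dz]
=\frac1{n!}\int_{(-1/2)}\tilde f(z)\det\bigl[x_a^{-1-z_b}\bigr]\,[dz].
$$

Insert (1), cancel $\Delta(x)$, put $x=t\,x(P)$ and take expectations. Fubini's theorem and Lemma 1 give

$$
\mathbb E f(t\,x(P))=\frac1{n!\,Z_nG}\int_{(-1/2)}\tilde f(z)\,\Delta(-z)\,t^{-E(z)}\prod_aw(z_a)\,[dz].\tag{3}
$$

Now let $f$ be one of

$$
f_{\rm op}=\mathbf 1_{\max x_a<1},\qquad f_F=\mathbf 1_{\sum x_a<1},\qquad f_{\rm Lap}=e^{-\sum x_a}.
$$

It is a pointwise limit of smooth, symmetric, compactly supported functions lying between $0$ and $f$. Their transforms converge boundedly on the contour, and $w$ decays exponentially there. So (3) holds for $f$ by dominated convergence. The right side of (3) is continuous in $t$, so strict and weak inequalities give the same probabilities.

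In all three cases $\tilde f_\bullet=Z_n\,\Delta\,g_\bullet$ for $\operatorname{Re}z_a>-1$. Indeed, $\tilde f_{\rm op}=\det[1/(z_a+b)]_{a,b=1}^n$ is a Cauchy determinant. Next, $\tilde f_{\rm Lap}=\det[\Gamma(z_a+b)]_{a,b=1}^n$ becomes a Vandermonde determinant once $\Gamma(z_a+1)$ is removed from row $a$. Finally, $\tilde f_{\rm Lap}=\Gamma(E(z)+1)\tilde f_F$, because $\Delta(x)\prod x_a^{z_a}dx$ is homogeneous of degree $E(z)$. Therefore

$$
\boxed{\;Q_\bullet(t)=\frac1{n!\,G}\int_{(-1/2)}g_\bullet(z)\,D(z)\,t^{-E(z)}\prod_{a=1}^nw(z_a)\,[dz].\;}\tag{4}
$$

### Step 3. The residues

Write $\operatorname{Res}$ for the coefficient of $\prod_a u_a^{-1}$ in a Laurent expansion at $u=0$.

**Lemma 2.** *For integers $1\le m\le p$ and $u=(u_1,\dots,u_m)$,*

$$
\frac1{m!}\operatorname{Res}\Bigl[D(u)\prod_{a}\frac{e^{u_a}}{u_a^{p}}\Bigr]=\prod_{s=0}^{m-1}\frac{s!}{(p-1-s)!}.
$$

*In particular the value is $1$ for $m=p$, and $B$ for $(m,p)=(h,\mu)$.*

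*Proof.* Write $D(u)=\det[u_a^{\,i}]\det[u_a^{\,m-1-k}]$ with $0\le i,k<m$, and expand both determinants. The left side becomes $\det[1/(y_i-(m-1-k))!]_{i,k}$, where $y_i=p-1-i$ and $1/r!=0$ for $r<0$. Since $y!/(y-r)!$ is a monic polynomial of degree $r$ in $y$, this determinant is $\prod_{i<i'}(y_i-y_{i'})/\prod_iy_i!$, as claimed. (The same standard determinant occurs in [1].) ∎

The function $g=g_\bullet$ is holomorphic for $\operatorname{Re}z_a>-1$, and $\Delta g=\tilde f/Z_n$ is bounded on closed vertical strips in that region. The function $w$ decays exponentially in vertical strips. It has a pole of order $\mu_L$ at each integer $L\ge0$ and no other poles.

Fix a large integer $\Lambda$. In (4), replace each line by the line $\operatorname{Re}z_a=\Lambda+\frac12$ together with clockwise circles of radius $\frac14$ around $0,1,\dots,\Lambda$. A term in which some variable stays on the line has $\operatorname{Re}E(z)\ge\Lambda$, so it is $O(t^{-\Lambda})$.

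The other terms are indexed by $k\in\{0,\dots,\Lambda\}^n$. Put $z=k-u$. Let $u^{(L)}$ be the list of those $u_a$ with $k_a=L$, and let $m_L$ be its length. The term indexed by $k$ is

$$
\frac{t^{-E(k)}}{n!\,G}\operatorname{Res}\Bigl[e^{(\log t)\sum_a u_a}\,H_k(u)\;\frac{\prod_LD(u^{(L)})}{\prod_au_a^{\mu_{k_a}}}\Bigr],\tag{5}
$$

where

$$
H_k(u)=g(k-u)\prod_{a,b:\;k_a\ne k_b}(k_a-k_b-u_a+u_b)\prod_au_a^{\mu_{k_a}}w(k_a-u_a)
$$

is holomorphic at $0$. So (5) is $t^{-E(k)}$ times a polynomial in $\log t$, and the asymptotic expansion exists. It remains to find its first term.

**The exponent.** Every monomial of $\Delta(u^{(L)})$ contains a variable to the power $m_L-1$. If $m_L>\mu_L$, this power cancels the pole in that variable, and (5) vanishes. So only vectors with $m_L\le\mu_L$ for all $L$ contribute. For these $E(k)\ge C$, with equality exactly when $k$ is one of the $n!/\prod_Ln_L!$ rearrangements of $\lambda$. By symmetry the rearrangements contribute equally.

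**The logarithm.** Let $k=\lambda$. The fraction inside the brackets in (5) is homogeneous of degree

$$
\sum_Ln_L(n_L-1-\mu_L)=-n-q .
$$

Hence only the part of degree $q$ of $e^{(\log t)\sum u_a}H_\lambda(u)$ contributes to the residue, and $\deg\mathcal P_C\le q$. The coefficient of $(\log t)^q$ is obtained by replacing $H_\lambda(u)$ with $H_\lambda(0)$. The residue then factorizes over the levels $L$. By Lemma 2, the coefficient of $(\log t)^q$ in $\mathcal P_C$ is $B\,H_\lambda(0)/G$.

**The constant.** The identity $\Gamma(s+1)=s\Gamma(s)$ gives

$$
\lim_{u\to0}u^{\mu_L}w(L-u)=R_L\Big/\prod_{M<L}(M-L)^{\mu_M}.
$$

If $n_L>0$ and $M<L$, then $\mu_M=n_M$. Therefore

$$
H_\lambda(0)=g(\lambda)\prod_{M<L}\bigl[(L-M)(M-L)\bigr]^{n_Ln_M}\cdot\frac{\prod_LR_L^{n_L}}{\prod_{M<L}(M-L)^{n_Ln_M}}
=g(\lambda)\,V\prod_LR_L^{n_L}.
$$

The coefficient of $(\log t)^q$ is thus $Kg(\lambda)$, which is positive. This proves Theorem 1. ∎

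## 3. Real entries

Put $\gamma(u)=\Gamma(u/2)$ and $\omega(u)=\gamma(u+1)/\gamma(u)$. The real analogues of the constants above are

$$
G'=\prod_{a,j}\gamma(\nu_j+a),\qquad
V'=\prod_{M<L}\omega(L-M)^{n_Ln_M},\qquad
R_L'=\prod_{j:\,\nu_j>L}\gamma(\nu_j-L),
$$

$$
K'=2^{-NC/2}\,\frac{BV'}{G'}\prod_L\bigl(\pi^{n_L/2}R'_L\bigr)^{n_L},
$$

$$
g'_{\rm Lap}(z)=\prod_{a=1}^n\frac{\gamma(z_a+1)}{\gamma(a)},\quad
g'_F(z)=\frac{g'_{\rm Lap}(z)}{\Gamma(E(z)/2+1)},\quad
g'_{\rm op}(z)=g'_{\rm Lap}(z)\prod_{a=1}^n\frac{\gamma(a+1)}{\gamma(z_a+n+2)}.
$$

Primes do not denote derivatives.

**Theorem 2.** *Let the entries be real and let $\bullet\in\{{\rm op},F,{\rm Lap}\}$. Then*

$$
Q_\bullet(t)=K'g'_\bullet(\lambda)\;t^{-C/2}(\log t)^q\,\bigl(1+O(1/\log t)\bigr).
$$

*Moreover, $Q_\bullet$ has an asymptotic expansion $\sum_{e\ge C}t^{-e/2}\mathcal P_e(\log t)$ with polynomials $\mathcal P_e$.*

### 3.1 The integral

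In the definition of $\phi_z$, halve all exponents and replace $U(n)$ by $O(n)$. The proof of Lemma 1 is unchanged, except that now $T_{aa}'^{\,2}\sim\chi^2_{n+\nu-a+1}$. For $\operatorname{Re}z_a<0$ it gives

$$
\mathbb E\,\phi_z(t\,x(P))=\frac{\tau^{-E(z)}}{G'}\prod_{a,j}\gamma(\nu_j-z_a),\qquad \tau=(2^Nt)^{1/2}.\tag{6}
$$

In place of (1) we use two textbook facts about the cone $\Omega$ of real positive definite $n\times n$ matrices. Put $d^*X=(\det X)^{-(n+1)/2}dX$ and

$$
\hat f(z)=\int_\Omega f(X)\prod_ac_a(X)^{(z_a+a)/2}\,d^*X .
$$

*Spherical inversion* ([10, Theorem XIV.5.3], [11, Ch. IV]). If $f\in C_c^\infty(\Omega)$ is $O(n)$-invariant, then $\hat f$ decreases rapidly on vertical lines and

$$
f(X)=\mathrm{const}\cdot\int_{(-(n+1)/2)}\hat f(z)\,\phi_z(x)\prod_{a\ne b}\omega(z_a-z_b)\,[dz],
$$

where the constant depends only on $n$. In the usual spectral parameter $\xi_a=-z_a/2-(n+1)/4$, the product of the $\omega$'s is a multiple of the Plancherel density $|\mathbf c(\xi)|^{-2}$. Applying the formula to $f\cdot\det^{n/4}$ shows that it also holds on the lines $\operatorname{Re}z_a=-\frac12$.

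*Gindikin's gamma and beta integrals* ([10, Theorems VII.1.1 and VII.1.7]). Let $\operatorname{Re}s_a>(a-1)/2$ and $\rho=(\frac{n+1}2,\dots,\frac{n+1}2)$. Then

$$
\Gamma_\Omega(s):=\int_\Omega e^{-\operatorname{tr}X}\prod_ac_a^{s_a}\,d^*X=\mathrm{const}\cdot\prod_a\Gamma\Bigl(s_a-\frac{a-1}2\Bigr),
$$

$$
\int_{0<X<I}\prod_ac_a^{s_a}\,d^*X=\frac{\Gamma_\Omega(s)\Gamma_\Omega(\rho)}{\Gamma_\Omega(s+\rho)}.
$$

These integrals, and homogeneity in the case of $f_F$, show that $\hat f_\bullet=\mathrm{const}\cdot g'_\bullet$, with one constant depending only on $n$. In particular $|g'_\bullet(z)|\le g'_\bullet(\operatorname{Re}z)$ for $\operatorname{Re}z_a>-1$. Take expectations in the inversion formula, use (6), and approximate $f_\bullet$ as in Step 2. The result is

$$
Q_\bullet(t)=\frac{\alpha_n}{n!\,G'}\int_{(-1/2)}g'_\bullet(z)\,\tau^{-E(z)}\prod_{a\ne b}\omega(z_a-z_b)\prod_{a,j}\gamma(\nu_j-z_a)\prod_a\frac{dz_a}{4\pi i}.\tag{7}
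$$

The number $\alpha_n$ depends only on $n$ and is found below.

### 3.2 Crossing one level

The pair factor in (7), unlike $D(z)$, has poles. We therefore make the poles of the Gamma factors simple and cross them one level at a time.

Replace $\nu_j$ by $\nu_j+j\delta$ in the integrand of (7). The integral is holomorphic in $\delta$ near the disc $|\delta|\le r:=1/(8N)$. So its value at $\delta=0$ is its mean over the circle $|\delta|=r$. From now on $|\delta|=r$, and all bounds are uniform on this circle.

Let $L\ge0$ and $k_1,\dots,k_N\ge L$ be integers. Call a function $F(z_1,\dots,z_m)$ *admissible at level $L$* if it is symmetric, holomorphic for $\operatorname{Re}z_a\ge L-\frac12$, and polynomially bounded on vertical strips there. For such $F$ put

$$
J_L(k,F)=\frac1{m!}\int_{(L-1/2)}F(z)\,\tau^{-\sum z_a}\prod_{a\ne b}\omega(z_a-z_b)\prod_{a,j}\gamma(k_j+j\delta-z_a)\prod_a\frac{dz_a}{4\pi i}.
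$$

For $m=0$ this means $J_L(k,F)=F$. Thus $G'Q_\bullet(t)/\alpha_n$ is the mean over $\delta$ of $\tau^{-n(n+1)/2}J_0(\nu,g'_\bullet)$.

**Lemma 3.** *Let $\mathcal T=\{j:k_j=L\}$ and $y_j=L+j\delta$. Then*

$$
J_L(k,F)=\sum_{S\subset\mathcal T,\ |S|\le m}\tau^{-\sum_{i\in S}y_i}\,J_{L+1}(k^S,F_S).
$$

*Here $k^S_j$ equals $L+1$ for $j\in S$, $L+2$ for $j\in\mathcal T\setminus S$, and $k_j$ otherwise. The function*

$$
F_S(z)=F\bigl((y_i)_{i\in S},z\bigr)\prod_{i\in S}\Bigl[\prod_{j\ne i}\gamma\bigl(k_j+\mathbf 1_{j\in S}-L+(j-i)\delta\bigr)\prod_a\omega(z_a-y_i)\Bigr]\prod_{j\in\mathcal T\setminus S}\prod_a\frac2{y_j-z_a}
$$

*of $m-|S|$ variables is admissible at level $L+1$.*

*Proof.* Move the lines one at a time to real part $L-\frac14$. Then move them one at a time to $L+\frac12$. Stirling's formula justifies these shifts. Throughout, the real parts of any two variables differ by less than $1$, and $\omega(u)$ is holomorphic for $\operatorname{Re}u>-1$. So the only poles met are the distinct simple poles $y_j$, $j\in\mathcal T$.

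Since $\omega(0)=0$, no two variables stop at the same pole. Given the set $S$ of poles used, there are $m!/(m-|S|)!$ ways to assign variables to them. A clockwise circuit of $\gamma(y_i-z)\,dz/(4\pi i)$ around $y_i$ gives $1$. The stated form now follows from the identities

$$
\omega(y_j-v)\,\gamma(y_j-v)=\gamma(y_j+1-v),\qquad
\gamma(y_j-v)=\frac{2}{y_j-v}\,\gamma(y_j+2-v).
$$

Use the first for $j\in S$, with $v$ a remaining variable or another $y_i$, $i\in S$. Use the second for $j\in\mathcal T\setminus S$, with $v$ a remaining variable. Admissibility of $F_S$ is clear from its formula. ∎

### 3.3 Proof of Theorem 2

Apply Lemma 3 to $\tau^{-n(n+1)/2}J_0(\nu,g'_\bullet)$ at the levels $L=0,\dots,\Lambda$. This gives a finite sum over sequences $(S_0,\dots,S_\Lambda)$. The $k_j$ never decrease, so $S_L\subset\{j:\nu_j\le L\}$. Hence $m_L:=|S_L|\le\mu_L$, exactly as in the complex case.

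A sequence with $\sum m_L<n$ leaves a variable on the last line and contributes $O(\tau^{-\Lambda})$. A sequence with $\sum m_L=n$ contributes

$$
\tau^{-e}\,\tau^{-\sigma\delta}\,\Psi(\delta),\qquad e=\frac{n(n+1)}2+\sum_LLm_L,\qquad \sigma=\sum_L\sum_{i\in S_L}i .
$$

By the formula for $F_S$, the function $\Psi$ is independent of $\tau$ and holomorphic on $0<|\delta|\le r$, with at most a pole at $0$. The mean over the circle is the constant term of the Laurent series in $\delta$, which is $\tau^{-e}$ times a polynomial in $\log\tau$. Since $m_L\le\mu_L$ forces $e\ge C$, this proves the expansion.

We have $e=C$ exactly when $S_L=\{j:\nu_j\le L\}$ for $L<\ell$ and $S=S_\ell$ is an $h$-subset of $\{1,\dots,\mu\}$. All these sequences occur, and along them $k_j=\max(\nu_j,L)$ at each level $L\le\ell$. Write $S^c=\{1,\dots,\mu\}\setminus S$. As $\delta\to0$, the factors supplied by Lemma 3 behave as follows.

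- Each $i\in S_L$ gives $\gamma(1)=\sqrt\pi$ for every other $j\in S_L$, and it gives $R'_L$ from the $j$ with $\nu_j>L$.
- At level $\ell$, the $q$ pairs $(i,j)\in S\times S^c$ give $\gamma((j-i)\delta)\sim2/((j-i)\delta)$.
- The factors $\omega$ give $V'$.
- The factors $2/(y_j-z_a)$ do not occur. Below level $\ell$ every pole is used, and after level $\ell$ no variable remains.

Therefore

$$
\Psi(\delta)=\frac{(2/\delta)^q\,(H+O(\delta))}{\prod_{i\in S,\,j\in S^c}(j-i)},\qquad
H=g'_\bullet(\lambda)\,V'\prod_L\bigl(\pi^{(n_L-1)/2}R'_L\bigr)^{n_L}.
$$

Also $\sigma=\sigma_0+\sum_{i\in S}i$, with $\sigma_0$ independent of $S$. The sum over $S$ of the constant terms of $\tau^{-\sigma\delta}\Psi(\delta)$ is thus a polynomial of degree at most $q$ in $2\log\tau=\log t+N\log2$. Its coefficient of degree $q$ is $H$ times

$$
\sum_{S}\frac{(\sigma_0+\sum_{i\in S}i)^q}{q!\prod_{i\in S,\,j\in S^c}(i-j)}
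=\frac1{h!}\oint\frac{(\sigma_0+\sum_au_a)^q\,D(u)}{q!\prod_{a=1}^h\prod_{j=1}^\mu(u_a-j)}\,[du]=B.\tag{8}
$$

Here $u_1,\dots,u_h$ run counterclockwise over a large circle, and the first equality is the residue theorem. For the second, let the radius tend to infinity. The integrand has total degree $q+h(h-1)-h\mu=-h$, so only its leading part $(\sum u_a)^qD(u)/(q!\prod u_a^\mu)$ survives. By homogeneity its residue is the one computed in Lemma 2.

So the coefficient of $t^{-C/2}(\log t)^q$ in $Q_\bullet$ is $\alpha_n\pi^{-n/2}K'g'_\bullet(\lambda)$.

To find $\alpha_n$, take $N=1$ and $d_0=d_1=n$, so that $Q_{\rm Lap}(t)=(1+2t)^{-n^2/2}$. In this case $\lambda=(0,\dots,n-1)$, $C=n^2$, $q=0$ and $g'_{\rm Lap}(\lambda)=1$. Telescoping gives $V'=\pi^{-n/2}G'$, so $K'=2^{-n^2/2}$. Hence $\alpha_n=\pi^{n/2}$. ∎

Identity (8) is the Atiyah–Bott localization formula for the degree of a Grassmannian, in the residue form used in [12]. Taking successive residues against a Plancherel density is a familiar device; see for example [13].

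### 3.4 Tian's conjecture

Fix an $h$-subset $S\subset\{1,\dots,\mu\}$. Put $f_j=\max(\nu_j,\ell)+\mathbf 1_{j\in S}$ and $e_j=f_j-\nu_j$. In the language of [1], ladder $j$ carries particles at the energies $\nu_j,\dots,f_j-1$. The energies $\varepsilon_p$ of all $n$ particles form the list $\lambda$. The conjecture in [1, §2.3] is that the leading constant of $Q_F$ equals

$$
\frac{2^{-NC/2}\,B}{\Gamma(C/2+1)}\cdot
\frac{\prod_j\prod_{u=1}^{e_j}\gamma(u)\;\cdot\;\prod^*\gamma(f_j-\varepsilon_p)}{\prod_{u=1}^n\gamma(u)\;\cdot\;\prod_j\prod_{u=e_j+1}^n\gamma(\nu_j+u)},\tag{9}
$$

where $\prod^*$ runs over the ladders $j$ and the particles $p$ on other ladders with $f_j\ne\varepsilon_p$.

**Corollary.** *The conjecture holds for all sizes.*

*Proof.* Consider the second fraction in (9). The reciprocal of its denominator is $g'_{\rm Lap}(\lambda)/G'$. Since $f_j\ge\ell\ge\varepsilon_p$ always, its numerator is $\prod_p\prod_{j:f_j>\varepsilon_p}\gamma(f_j-\varepsilon_p)$, where now the particle's own ladder is included.

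Fix a particle of energy $L$. If $f_j>L$, telescoping gives

$$
\gamma(f_j-L)=\gamma\bigl(\max(\nu_j-L,1)\bigr)\prod_M\omega(M-L),
$$

with $M$ running over the energies above $L$ of the particles on ladder $j$. Exactly $n_L$ ladders satisfy $\nu_j\le L<f_j$. So the product over $j$ is $\pi^{n_L/2}R'_L\prod_{M>L}\omega(M-L)^{n_M}$. Multiplying over all particles turns (9) into $K'g'_F(\lambda)$. ∎

**Example.** For four $2\times2$ factors, $\lambda=(0,0)$, $C=3$, $q=4$ and $B=\frac1{12}$. The complex operator-norm and Frobenius constants are $\frac1{48}$ and $\frac1{72}$, as in [1]. For real entries $K'=\frac1{768}$. The Frobenius constant is $\frac1{576}$, the value predicted in [1], and the operator-norm constant is $\frac{\pi}{1536}$.

**Remark.** For small $\operatorname{Re}s>0$ we have $\Gamma(s)\,\mathbb E\|P\|_F^{-2s}=\int_0^\infty t^{s-1}Q_{\rm Lap}(t)\,dt$. Integrating the expansions term by term over $t\ge1$ continues $\mathbb E\|P\|_F^{-2s}$ meromorphically to $\mathbb C$. Its first pole is at $C$ for complex entries and at $C/2$ for real entries, and has order exactly $q+1$. This recovers the statements about negative moments in [1].
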